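\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,esint}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\def\K{\mathcal{K}}
\def\E{\mathcal{E}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Triangulations, spectrum and Ricci curvature]{Spectral approximation by triangulations under a lower Ricci bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The edge lengths of a triangulation of a closed Riemannian manifold determine a discrete Laplace operator. We bound the error on all its eigenvalues using only lower bounds on the Ricci curvature and on the volume of balls. The error has order $m^\alpha$ in the mesh $m$, for every $\alpha<2$. The optimal order $m^2$ holds if the sectional curvature is bounded below, or if the Ricci curvature is also bounded above. In dimension at least four it fails without a further hypothesis.
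\end{abstract}
\maketitle

\section{Introduction}

Aubry \cite{Au} showed that the spectrum of a closed manifold can be computed from the edge lengths of a geodesic triangulation. His error bound is of first order in the mesh, and it depends on the diameter, the injectivity radius and a two-sided bound on the sectional curvature. We improve this theorem in three ways.
\begin{enumerate}
\item The only geometric hypotheses are lower bounds on the Ricci curvature and on the volume. The mesh may be much larger than the injectivity radius.
\item A single estimate covers the whole discrete spectrum.
\item We determine which powers of the mesh bound the error.
\end{enumerate}

\subsection{Definitions and notations}
Let $(M^n,g)$, $n\ge2$, be closed and connected. Our hypothesis is that, for some $\rho,v>0$,
\begin{equation}\label{H}
\Ric\ge-(n-1)\rho^{-2},\qquad \Vol B(x,\rho)\ge v\rho^n\quad\text{for all }x\in M.
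\end{equation}
By the Bishop--Gromov inequality, \eqref{H} persists when $\rho$ is decreased, with $c(n)v$ in place of $v$. Let $0=\lambda_0(M)<\lambda_1(M)\le\cdots$ be the eigenvalues of $q_M(f)=\int_M|\nabla f|^2$ with respect to the $L^2$ norm $\|f\|$. We write $\Delta=\dv\nabla$ and set
$$\rho_p=\bigl(\rho^{-2}+\lambda_p(M)\bigr)^{-1/2},\qquad \K=\sup_{x\in M,\ s\le\rho}s^{2-n}\int_{B(x,s)}|\Rm|.$$

Let $T$ be an abstract simplicial complex whose vertices are distinct points $x_1,\dots,x_N$ of $M$, and in which every simplex is a face of an $n$-simplex. The length of an edge is the distance between its ends, and the \emph{mesh} $m=m_T$ is the largest such length. To an $n$-simplex $\sigma=\{x_{i_0},\dots,x_{i_n}\}$ we attach the matrix
$$A^\sigma_{kl}=\tfrac12\bigl(d^2(x_{i_0},x_{i_k})+d^2(x_{i_0},x_{i_l})-d^2(x_{i_k},x_{i_l})\bigr),\qquad 1\le k,l\le n.$$
When these matrices are positive definite, the quadratic forms of \cite{Au} on $\R^N$ are
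\begin{align*}
|y|_T^2&=\frac2{(n+2)!}\sum_\sigma\sqrt{\det A^\sigma}\sum_{0\le k\le l\le n}y_{i_k}y_{i_l},\\
q_T(y)&=\frac1{n!}\sum_\sigma\sqrt{\det A^\sigma}\sum_{k,l=1}^n(A^\sigma)^{-1}_{kl}(y_{i_k}-y_{i_0})(y_{i_l}-y_{i_0}).
\end{align*}
They are the squared $L^2$ norm and the energy of the affine extension of $y$, each simplex being given the flat metric with its edge lengths. Let $\lambda_0(T)\le\dots\le\lambda_{N-1}(T)$ be the eigenvalues of $q_T$ with respect to $|\cdot|_T^2$.

We work with \emph{metric triangulations of thinness at most $\Theta$} (Definition \ref{def}). These complexes have well shaped simplices and are true triangulations wherever $M$ looks Euclidean at the scale $m$. They include the triangulations used in \cite{Au} (Lemma \ref{geod}).

\subsection{Main results}

\begin{theorem}\label{main}
Let $0<\alpha<2$. There are positive constants $c,C$ depending on $(n,v,\Theta)$, and $C_\alpha$ depending also on $\alpha$, such that if
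\begin{enumerate}
\item[i)] $(M^n,g)$ satisfies \eqref{H},
\item[ii)] $T$ is a metric triangulation of $M$ of thinness at most $\Theta$, with $m_T\le c\rho$,
\end{enumerate}
then for every $1\le p<N$
$$\Bigl|\frac{\lambda_p(T)}{\lambda_p(M)}-1\Bigr|\le\epsilon_p:=\min\Bigl\{C_\alpha\Bigl(\frac{m_T}{\rho_p}\Bigr)^\alpha,\ C(1+\K)\Bigl(\frac{m_T}{\rho_p}\Bigr)^2\Bigr\}.$$
\end{theorem}

\begin{corollary}\label{cor}
Assume moreover that (a) the sectional curvature is at least $-\rho^{-2}$, or (b) $\Ric\le(n-1)\rho^{-2}$, or (c) $n\le3$. Then for every $1\le p<N$
$$|\lambda_p(T)-\lambda_p(M)|\le C(n,v,\Theta)\,\lambda_p(M)\bigl(\rho^{-2}+\lambda_p(M)\bigr)m_T^2 .$$
\end{corollary}

Indeed, $\K\le C(n,v)$ in each case. In case (a), $|\Rm|\le C(n)({\rm Scal}+n^2\rho^{-2})$, and Petrunin \cite{Pe} proved that $\int_{B(x,1)}{\rm Scal}\le C(n)$ when $\rho=1$. In case (b), the bound $\int_{B(x,1)}|\Rm|\le C(n,v)$ is due to Cheeger and Naber \cite{CN}. Surfaces fall under (a). For $n=3$ the same pointwise inequality holds, and $\int_{B(x,1)}{\rm Scal}\le C(v)$ is the noncollapsed Yau conjecture, proved in the recent preprint \cite{Y3} (see also \cite{Yn}). Nothing else below depends on these preprints.

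\begin{remark}
Let $\delta_M$ and $i_M$ be the diameter and the injectivity radius, and suppose that $\delta_M^2|\sec|\le\Lambda^2$. For a geodesic triangulation of thinness $\Theta_T$, a relative error $\epsilon$ on $\lambda_p$ is obtained in \cite[Theorem 1.1]{Au} when
$$\frac{m_T}{\delta_M}\le C(n)\Bigl(\frac{i_M}{\delta_M\Theta_Te^{e^\Lambda}p}\Bigr)^{3n^3}\epsilon .$$
Here \eqref{H} holds with $\rho=\min(i_M,\delta_M/\Lambda)$ and $v=v(n)$. By Corollary \ref{cor} and Cheng's bound $\lambda_p\le C(n)(\rho^{-2}+p^2\delta_M^{-2})$, it is enough that
$$m_T\le c(n,\Theta_T)\sqrt\epsilon\,\min(i_M,\delta_M/\Lambda,\delta_M/p).$$
Unlike those of \cite{Au}, our constants involve compactness arguments and are not explicit.
\end{remark}

No exponent larger than $2$ is possible. For the standard triangulation of the grid of step $\ell$ in the flat torus $\R^n/2\pi\Z^n$, the characters are eigenvectors, and $\lambda_1(T)=\frac{6(1-\cos\ell)}{\ell^2(2+\cos\ell)}=1+\frac{\ell^2}{12}+O(\ell^4)$. Under \eqref{H} alone, the exponent $2$ itself fails from dimension four on.

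\begin{theorem}\label{counter}
For $n\ge4$ there are $v,\Theta,c>0$, metrics $g_k$ on the $n$-torus satisfying \eqref{H} with $\rho=1$, and metric triangulations $T_k$ of thinness at most $\Theta$ and mesh $m_k\to0$, such that $\lambda_1(g_k)\to1$ and
$$\lambda_1(g_k)-\lambda_1(T_k)\ge c\,m_k^2\sqrt{\log(1/m_k)}.$$
\end{theorem}

We do not know whether the factor $\sqrt{\log(1/m)}$ is the exact loss. Next come the eigenfunctions. Set $Rf=(f(x_i))_{1\le i\le N}$.

\begin{theorem}\label{vec}
In the setting of Theorem \ref{main}, suppose that $m_T\le c\rho_p$. Let $f$ be an eigenfunction for $\lambda=\lambda_p(M)$ and let $0<\gamma\le1$. Let $y$ be the component of $Rf$ along the eigenvectors of $q_T$ with $|\lambda_j(T)-\lambda|\ge\gamma\lambda$. Then
$$|y|_T^2+\lambda^{-1}q_T(y)\le\gamma^{-2}\epsilon_p\|f\|^2 .$$
\end{theorem}

Finally, admissible triangulations exist at every scale below $\rho$, uniformly in $M$.

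\begin{theorem}\label{exist}
There are $\Theta$ and $c>0$, depending on $(n,v)$, such that for $0<h\le c\rho$ every manifold satisfying \eqref{H} has a metric triangulation of thinness at most $\Theta$ with $h/2\le m_T\le4h$.
\end{theorem}

\subsection{Main steps of the proof}
As in \cite{Au}, the spectra are compared through the restriction $R$ and a Whitney map $W$. Under \eqref{H}, however, some simplices may be far from flat, and the error is small only on average. We measure it by the $L^1$ defect $\eps(x,r)$ of the best harmonic coordinates at the point $x$ and scale $r$.
\begin{enumerate}
\item Harmonic coordinates distort all distances by at most $C\eps(x,r)\,r$ (Proposition \ref{dist}).
\item The mean of $\eps(\cdot,r)$ is $O(r^\alpha)$, and also $O((1+\K)r^2)$ (Proposition \ref{mean}).
\item The relative error on the eigenvalues is bounded by this mean at the scale $r\simeq m_T$ (Section \ref{proof}).
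\end{enumerate}

For a fixed metric, the convergence of the spectra of Whitney forms goes back to Dodziuk and Patodi \cite{DP}; see \cite{Wa} for recent work with the piecewise flat metric. Under two-sided sectional curvature bounds and an injectivity radius bound, that metric is $O(m^2)$-close to $g$, by Dyer, Vegter and Wintraecken \cite{DVW} and von Deylen, Glickenstein and Wardetzky \cite{DGW}. The order $m^2$ in bounded geometry is therefore essentially known. Proximity graphs give a different discretization, studied by Burago, Ivanov and Kurylev \cite{BIK}, and under Ricci bounds by Bhattacharya and Maity \cite{BM} and Inagaki \cite{In}.

Our geometric input is the theory of Cheeger and Colding \cite{CC1,CC2} and of Cheeger, Jiang and Naber \cite{CJN}. The idea of proving averaged estimates on small balls through harmonic coordinates appears in Bru\`e, Mondino and Semola \cite{BMS}, who show that the mean volume deficit is $o(r)$.

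\section{Metric triangulations}

\subsection{Definition}
Euclidean balls are written $D(a,r)$, and $D_r=D(0,r)$. A \emph{$\delta$-approximation} of $B(x,r)$ is a map $\phi:B(x,r)\to\R^n$ with $\phi(x)=0$, which changes distances by at most $\delta$ and whose image is $\delta$-dense in $D_r$.

Suppose that $d(x,y)+s\le r/2$, that $\delta\le c(n)s$, and that a second map $\phi'$ changes distances on $B(y,s)$ by at most $\delta$. Then there is a rigid motion $O$ with
\begin{equation}\label{rigid}
|\phi'-O\circ\phi|\le C(n)\delta\quad\text{on }B(y,s).
\end{equation}
To see this, choose $n$ points that $\phi$ sends near an orthogonal frame of size $s/2$ at $\phi(y)$. For both maps, the coordinates of a point are read off from its distances to $y$ and to these points.

\begin{definition}\label{def}
Let $\Theta\ge10$. The complex $T$, of mesh $m$, is a \emph{metric triangulation of thinness at most $\Theta$} if the following hold.
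\begin{enumerate}
\item[(T1)] $A^\sigma\ge(m/\Theta)^2I$ for every $n$-simplex $\sigma$.
\item[(T2)] The vertices are $m/\Theta$-separated and $\Theta m$-dense, and any two vertices $x,x'$ are joined by a chain of at most $\Theta d(x,x')/m$ edges.
\item[(T3)] If $\phi$ is an $m/\Theta$-approximation of a ball $B(x,\Theta m)$, then the affine extension of $\phi$ to the subcomplex spanned by the vertices in this ball takes the value $0$ exactly once.
\end{enumerate}
\end{definition}

\begin{lemma}\label{geod}
Suppose that $|\sec|\le\rho^{-2}$ and $i_M\ge\rho$. A geodesic triangulation in the sense of \cite{Au}, of thinness $\Theta_T$ and mesh $m\le c(n,\Theta_T)\rho$, is a metric triangulation of thinness at most $\Theta(n,\Theta_T)$.
\end{lemma}

\begin{proof}
Take $\Theta$ large, and then $m/\rho$ small. By the Rauch theorem, $A^\sigma$ differs by $O(m^4\rho^{-2})$ from the Gram matrix of the initial vectors of the edges. This gives (T1). Moreover, normal coordinates are $m/\Theta$-approximations of the balls $B(x,\Theta m)$.

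Let $\phi$ be any such approximation, with affine extension $\hat\phi$. By the first axiom of \cite{Au}, the star of each vertex $x_i$ is a triangulated neighbourhood of $0$ in $T_{x_i}M$. If $x_i\in B(x,15m)$, then by \eqref{rigid} the differential of $\hat\phi$ on this star is close to a fixed isometry. So over $D_{10m}$ the map $\hat\phi$ is a proper local homeomorphism, hence a trivial covering. Two sheets would give two disjoint $n$-simplices whose images share a ball of radius $c(n,\Theta_T)m$. Their realizations by the exponential map would then meet, contrary to the second axiom of \cite{Au}.

If some vertex is within $5m$ of $x$, there is thus exactly one sheet, and then some vertex is within $2m$ of $x$. As $M$ is connected, this happens for every $x$, and (T3) follows. Near each point, $T$ is now a Euclidean triangulation with well shaped simplices, which gives (T2).
\end{proof}

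In this setting, replacing $A^\sigma$ by the Gram matrix multiplies both quadratic forms by $1+O(m^2\rho^{-2})$. So Corollary \ref{cor} covers both versions of the operator of \cite{Au}.

\subsection{Harmonic charts}\label{charts}
In this subsection and in Section \ref{est} we take $\rho=1$, and $C$ depends only on $n$ unless otherwise stated. We use freely the standard consequences of a lower Ricci bound: volume doubling, the local Poincar\'e, Sobolev and mean value inequalities and the Cheng--Yau gradient estimate \cite{Li}, as well as the segment inequality and the cut-off functions with bounded Laplacian of \cite{CC1}.

Fix a large constant $L=L(n)\ge100$. A \emph{chart at $(x,r)$}, $0<r\le1$, is a harmonic map $u$ from a neighbourhood of $\bar B(x,Lr)$ to $\R^n$ with $u(x)=0$. We set $G=(\langle\nabla u^i,\nabla u^j\rangle)$ and $H=I-G$. The \emph{defect} of the chart is
$$e=r^2+\fint_{B(x,Lr)}|H|.$$
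Let $\eps(x,r)$ be the infimum of the defects of the charts at $(x,r)$. It is upper semicontinuous in $x$, and $r^2\le\eps(x,r)\le C$.

\begin{lemma}\label{basic}
There is $\nu=\nu(n)\in(1,2)$ with the following property. Let $u$ be a chart of defect $e\le1$, and rescale so that $r=1$. Then on $B(x,L/2)$
$$H\ge-CeI,\qquad \Delta H\le CeI,\qquad \fint|\nabla^2u|^2\le Ce,\qquad \fint\bigl(|H|^\nu+|\nabla H|^\nu\bigr)\le Ce^\nu .$$
In particular $|du|\le1+Ce$ and $\fint|H|^2\le Ce^\nu$.
\end{lemma}

\begin{proof}
After rescaling, $\Ric\ge-(n-1)e$. We shrink the ball slightly at each step. Let $\xi$ be a unit vector and $w=\xi\cdot u$, so that $H(\xi,\xi)=1-|\nabla w|^2$. The Bochner formula and the mean value inequality give $|\nabla w|\le C$, and then
$$\Delta H(\xi,\xi)\le Ce-2|\nabla^2w|^2 .$$
Integrating against a cut-off function bounds the Hessian. The mean value inequality for $e+\max(0,-H(\xi,\xi))$ gives $H\ge-CeI$.

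For a suitable $C$, the function $f=H(\xi,\xi)+Ce$ satisfies $f\ge e$, $\Delta f\le Cf$ and $\fint f\le Ce$. Multiply by $\zeta^2f^{-b}$, with $\zeta$ a cut-off function and $0<b<1$, and integrate by parts. This gives
$$\fint f^{-1-b}|\nabla f|^2\le C_b\,e^{1-b}.$$
By the Sobolev inequality for $f^{(1-b)/2}$, the normalized $L^{(1-b)\kappa}$ norm of $f$ is at most $C_be$, for some $\kappa(n)>1$. Choose $b$ and $\nu-1$ so small that $(1+b)\nu/(2-\nu)\le(1-b)\kappa$. H\"older's inequality gives
$$\fint|\nabla f|^\nu\le\Bigl(\fint f^{-1-b}|\nabla f|^2\Bigr)^{\nu/2}\Bigl(\fint f^{(1+b)\nu/(2-\nu)}\Bigr)^{1-\nu/2}\le Ce^\nu.\qedhere$$
\end{proof}

A chart of small defect is therefore an almost splitting map in the sense of \cite{CN,CJN}, and the following known results apply.

\begin{theorem}[Cheeger--Colding, Cheeger--Jiang--Naber]\label{known}
Let $\delta>0$.
\begin{enumerate}
\item A chart at $(x,r)$ of defect at most $e_0(n,\delta)$ restricts to a $\delta r$-approximation of $B(x,20r)$, which is a diffeomorphism onto its image.
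\item $\Vol\{x\in B(z,1):\eps(x,r)\ge\delta\}\le C(n,v,\delta)r^2$ for all $z\in M$ and $r\le1$.
\end{enumerate}
\end{theorem}

In (1), the approximation property is the almost splitting theorem (\cite{CC1}, \cite[Lemma 1.21]{CN}), and the rest is the canonical Reifenberg theorem \cite[Theorem 7.10]{CJN}. It follows that $u(B(x,sr))\supset D_{(s-\delta)r}$ for $\delta<s<20$, and so $\Vol B(x,r)\ge r^n/C$.

Part (2) is \cite[Theorem 1.7]{CJN} for the stratum of dimension $n-2$. That theorem says that, outside a set of volume $C(n,v,\delta')r^2$, some ball $B(x,s)$ with $s\ge r/\delta'$ is $\delta's$-close to a ball in a cone that splits off $\R^{n-1}$. For small $\delta'$, this ball is almost Euclidean by \cite{CC2}. So are the smaller concentric balls, by volume convergence and comparison. They carry charts of small defect by \cite{CC1}.

\subsection{Construction of good metric triangulations}
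We prove Theorem \ref{exist} by perturbing a net and taking its Delaunay complex, in the spirit of \cite{BDG}. Rescale so that $h=1$, and let $\delta=\delta(n)$ be small. Call $x$ \emph{flat} if $B(x,100)$ has a $\delta$-approximation, and \emph{deep} if all points of $B(x,20)$ are flat.

\smallskip
\emph{A generic net.} Let $(a_i)$ be a maximal $1$-separated family of flat points, with approximations $\phi_i$. Choose $x_i\in B(a_i,1/5)$ successively, as follows. Consider the points $\phi_i(x_j)$ with $j<i$ and $x_j\in B(a_i,50)$. We require $\phi_i(x_i)$ to be at distance at least $\gamma$ from the affine span of any $n$ or fewer of them, and from the circumsphere of any $n+1$ affinely independent ones. There are at most $C(n)$ such obstacles, and their $2\gamma$-neighbourhoods meet $D_{1/10}$ in volume $O(\gamma)$. So the choice is possible for some $\gamma=\gamma(n)$ and all $\delta<\gamma$. The set $X=\{x_i\}$ is $3/5$-separated.

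Let $Y\subset X$ have diameter at most $40$, and let $\phi:Y\to\R^n$ change distances by at most $\delta$. If $\delta$ is small, any $n+1$ points of $\phi(Y)$ span a uniformly nondegenerate simplex, and every other point of $\phi(Y)$ stays at a definite distance from its circumsphere. Moreover the side on which it lies does not depend on $\phi$, and neither does the circumradius, up to an error $1/2$. Indeed, along a sequence with $\delta\to0$ all the maps $\phi,\phi_i$ subconverge to congruent configurations, for which this holds by construction.

\smallskip
\emph{A connected set of deep points.} Let $10\le P\le\rho$. By Theorem \ref{known}, applied at scale $P$, the points within distance $1$ of a point that is not deep fill a volume at most $C(n,v)P^{n-2}$ in any ball of radius $30P$. Say that $y$ \emph{sees} $y'$ if they are joined by a minimizing geodesic made of deep points. By the segment inequality, the pairs in $B(z,11P)^2$ that do not see each other have measure at most $C(n,v)P^{2n-1}$.

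Call $y$ a \emph{hub} if it sees all of $B(y,10P)$ except a volume at most $P^{n-1/2}$. Fix $P=P(n,v)$ large. Then every ball of radius $P$ contains a hub, and two hubs at distance at most $3P$ see a common point within $4P$ of both. Let $\mathcal D$ be the union of the minimizing geodesics of length at most $10P$ that start at a hub and consist of deep points. It is $P$-dense, and any two points $x,x'\in\mathcal D$ are joined in $\mathcal D$ by a path of length at most $C(n,v)(1+d(x,x'))$.

\smallskip
\emph{The complex.} For $x\in\mathcal D$ and any $\delta$-approximation $\phi$ of $B(x,100)$, take the Delaunay $n$-simplices of $\phi(X\cap B(x,20))$ that meet $D_{10}$. This point set is $3/2$-dense in $D_{18}$, so these simplices cover $D_{10}$ and have circumradius at most $3/2$. Let $T$ consist of all the simplices so obtained and their faces. Then $1/2\le m_T\le4$, and (T1) holds by genericity. Following paths in $\mathcal D$ gives (T2).

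Let $\phi$ be as in (T3), with $\Theta$ large in terms of $P$ and $\delta$. By genericity, the circumball of $\phi(\sigma)$ contains no other point of $\phi(X)$, for each $n$-simplex $\sigma$ of $T$ in the domain of $\phi$. So these simplices belong to one Delaunay complex, and the value $0$ is taken at most once. All points of $B(x,2P)$ are deep, so $x\in\mathcal D$, and the value $0$ is taken. \qed

\section{Estimates on the harmonic charts}\label{est}

\subsection{The equations of the metric}
Let $u$ be a chart of small defect $e$, rescaled so that $r=1$. By Theorem \ref{known}, $z=u$ is a coordinate system over $D_{19}$. The inverse metric is $G$, and $dz=J\,dv_g$ with $J=\sqrt{\det G}$. In this section $\partial$, $\dv$ and $\Delta_0$ are Euclidean operators, and $\check h=h-\frac12(\tr h)I$.

The singular values of $du$ are bounded and have product $J$. Hence
\begin{equation}\label{jac}
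|J-1|\le C|H|,\qquad J|\partial_a|_g\le C,\qquad J|\partial_a\wedge\partial_b|_g\le C .
\end{equation}
Let $E$ stand for any smooth tensor field with $|E|\le C|H|^2/J$. By Lemma \ref{basic} and \eqref{jac},
\begin{equation}\label{w11}
\|H\|_{W^{1,1}(D_{19})}\le Ce,\qquad \|E\|_{L^1(D_{19})}\le Ce^\nu .
\end{equation}
The coordinates are harmonic, so $\dv(G/J)=0$ and $J^{-1}\Delta H=\partial_a\partial_b(J^{-1}G^{ab}H)$. Moreover $G/J=I-\check H+E$, $|G/J-I|\le C|H|/J$ and $1/J\le C+C|H|^2/J$. Lemma \ref{basic} therefore gives
\begin{equation}\label{sys}
H\ge-CeI,\qquad \Delta_0H\le CeI+E+\partial_a\partial_bE^{ab},\qquad \dv\check H=\dv E .
\end{equation}

We first study the linear part of this system. The proof uses the monotonicity formula for divergence free stress tensors, familiar from the theory of harmonic maps. We write $h_s$ for the convolution of $h$ with a fixed radial mollifier scaled to $D_s$.

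\begin{lemma}\label{lin}
Let $0<\beta<1$ and $0<s\le1$. Let $h$ be a field of symmetric matrices on $D_{18}$ such that, in the sense of distributions,
$$\|h\|_{L^1}\le1,\qquad h\ge-I,\qquad\Delta_0h\le I,\qquad\dv\check h=\dv F,\qquad\|F\|_{C^\beta}\le1 .$$
\begin{enumerate}
\item If $F=0$, then $\fint_{D_s}|h|\le C\log(2/s)$.
\item If $\ell_a$ is the Taylor polynomial of degree one of $h_s$ at $a$, then
$$\int_{D_2}\Bigl(\fint_{D(a,s)}|h-\ell_a|\Bigr)da\le Cs^2\log(2/s).$$
\item If $h$ and $F$ are smooth, then $\int_Sh(\xi,\xi)\le C(n,\beta)$ for every segment $S\subset D_3$ with unit direction $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix measure $P=I-\Delta_0h$ is nonnegative, and has mass at most $C$ on $D_{17}$. With $\Phi$ the fundamental solution of $-\Delta_0$, we have
\begin{equation}\label{green}
h=\Phi*(1_{D_{17}}P)+h^0,\qquad\|h^0\|_{C^2(D_{16})}\le C .
\end{equation}

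(1) By mollification we may assume $h$ smooth. Since $\dv\check P=0$, we have $\int_{D_s}\tr\check P=s\int_{\partial D_s}\check P(\omega,\omega)$, with $\omega$ the unit normal. As $P\ge0$, this gives $(n-2)\int_{D_s}\tr P\le s\int_{\partial D_s}\tr P$. So $s^{2-n}\int_{D_s}\tr P$ is nondecreasing, and is at most $C$ for $s\le2$. The mean of $\tr h$ on $\partial D_s$ thus has derivative at least $-C/s$. It is at most $C$ for some $s\in[1,2]$, and $|h|\le\tr h+C$. The claim follows.

(2) By \eqref{green}, it suffices to treat $h^0$, for which the claim is clear, and each translate $\Phi(\cdot-w)$. For the latter, the inner mean is at most $Cs^2|a-w|^{-n}$ when $|a-w|\ge4s$. When $|a-w|\le4s$ it is at most $Cs^{2-n}$, by scaling. Now integrate in $a$.

(3) For $n=2$, the integral of $|\Phi|$ along a segment is bounded, and \eqref{green} suffices. Let $n\ge3$ and $a\in D_5$. Set $X=\zeta(z)|z-a|^{2-n}(z-a)$, where $\zeta$ equals $1$ on $D_6$ and is supported in $D_7$. On $D_6$,
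$$\langle\check P,\partial X\rangle=-(n-2)|z-a|^{-n}P(z-a,z-a).$$
Since $\dv\check P=-\dv\Delta_0F$, integration by parts gives
$$\Bigl|\int\langle\check P,\partial X\rangle\Bigr|=\Bigl|\int\langle\Delta_0(F-F(a)),\partial X\rangle\Bigr|\le C\int_{D_7}\frac{|F(z)-F(a)|}{|z-a|^n}\,dz\le C(n,\beta).$$
Consequently
\begin{equation}\label{radial}
\int_{D_6}|z-a|^{-n}P_z(z-a,z-a)\,dz\le C(n,\beta).
\end{equation}
Extend $S$ by a length $2$ at both ends, to a segment $S'$. Let $z$ be within distance $1$ of $S$, and let $w$ be its displacement from the line of $S$. As a quadratic form, $P_z$ satisfies $P_z(w+\tau\xi)+P_z(w-\tau\xi)\ge2\tau^2P_z(\xi)$. Hence
$$\int_{S'}\frac{P_z(z-a,z-a)}{|z-a|^n}\,da\ge P_z(\xi,\xi)\int_{-1}^1\frac{\tau^2\,d\tau}{(\tau^2+|w|^2)^{n/2}}\ge\frac{P_z(\xi,\xi)}C\int_S\Phi(z-a)\,da .$$
Integrate in $z$, and use \eqref{radial} and \eqref{green}. The points $z$ farther from $S$ contribute at most $C$.
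\end{proof}

\subsection{Change of scale}

\begin{proposition}\label{step}
For $0<t\le1/(2L)$ there are $e_1(n,t)>0$ and $C_t=C(n,t)$ such that every chart $u$ at $(x,r)$ of defect $e\le e_1$ has the following properties, with $C$ independent of $t$.
\begin{enumerate}
\item As a chart at $(x,tr)$, $u$ has defect at most $C|\log t|\,e$.
\item $\fint_{B(x,r)}\eps(\cdot,tr)\le Ct^2|\log t|\,e$.
\item $\fint_{B(x,r)}\eps(\cdot,tr)\le t^3e+C_tr^2\bigl(1+\fint_{B(x,20r)}|\Rm|\bigr)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $t$ and set $s=2Lt$. We argue by contradiction, so consider a sequence of manifolds and charts with $e\to0$. We omit the index and rescale the metrics by $r^{-2}$, but $\eps(y,tr)$ keeps its original meaning. Restricting $u$ shows that
\begin{equation}\label{triv}
\eps(y,tr)\le C(n,t)\,e\qquad\text{for }y\in B(x,1).
\end{equation}
By \eqref{w11}, a subsequence of $H/e$ converges in $L^1(D_{19})$ to a field $h$. By \eqref{sys}, $h/C$ satisfies the hypotheses of Lemma \ref{lin} with $F=0$. Since $dv_g=dz+O(|H|)dv_g$ and $\int|H|^2dv_g=o(e)$, the measures $dv_g$ and $dz$ may be exchanged in the limit. Thus (1) follows from Lemma \ref{lin}(1).

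Write $\mathcal LQ=\partial Q+(\partial Q)^{\sf T}$. We claim that if $Q:D_4\to\R^n$ is harmonic, $a\in D_2$ and $y=u^{-1}(a)$, then
\begin{equation}\label{correct}
\limsup\frac{\eps(y,tr)-t^2r^2}e\le C\fint_{D(a,s)}|h-\mathcal LQ| .
\end{equation}
Indeed, the map $u'=u+eQ\circ u$ has Gram matrix $I-H+e\mathcal LQ+O(e|H|+e^2)$, and $\Delta u'=-eH^{bc}\partial_b\partial_cQ=O(e|H|)$. Solve $\Delta w=\Delta u'$ in $H^1_0(B(y,\frac32Lt))$. The Poincar\'e inequality gives $\|\nabla w\|_2=O(e\|H\|_2)=o(e)$. Up to a constant, $u'-w$ is a chart at $(y,tr)$, and it proves \eqref{correct}.

For (2), note that every affine field of symmetric matrices is of the form $\mathcal LQ$, with $Q$ a polynomial of degree at most two. For the field $\ell_a$ we have $\Delta_0Q=\dv\check\ell_a=0$. So (2) follows from \eqref{correct}, Lemma \ref{lin}(2) and Fatou's lemma, which applies by \eqref{triv}.

If (3) fails, we may choose the sequence so that it fails with constants $C_t$ tending to infinity. By \eqref{triv}, we then have $r^2=o(e)$ and, in the rescaled metric,
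$$\int_{B(x,20)}|\Rm|\,dv_g=o(e).$$
We show that $h=\mathcal LQ$ on $D_4$ for some $Q$. Then $\Delta_0Q=\dv\check h=0$, so \eqref{correct} and Fatou's lemma give $\fint\eps(\cdot,tr)=o(e)$, a contradiction.

Let $\Gamma=(\Gamma^j_{ai}dz^a)$ be the connection form of $g$ in the coordinates $z$, and let $U=\{|H|\le1/2\}$. The form $1_U\Gamma/e$ is bounded in $L^\nu(dz)$, by Lemma \ref{basic}. Also $\int|H||\nabla H|dv_g=o(e)$, by H\"older's inequality. Together with \eqref{jac}, this shows that $1_U\Gamma/e$ converges weakly to the form $\gamma$ given by
$$\gamma^j_{ai}=\tfrac12(\partial_ah_{ij}+\partial_ih_{aj}-\partial_jh_{ai}).$$

Fix a coordinate square $\Sigma$ with a corner at $0$ and side $\tau\le1$. For $z\in D_{10}$, let $\mathcal H_z$ be the holonomy along the boundary of $\Sigma_z=z+\Sigma$. We have the classical bound $|\mathcal H_z-I|_g\le C\int_{\Sigma_z}|\Rm|\,dA_g$. By \eqref{jac} and Fubini's theorem, $\int_{D_{10}}|\mathcal H_z-I|_g\,dz=o(e)$.

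By \eqref{w11}, outside a set of $z$ of measure $O(e^{1/3})$ we have $|H(z)|+\oint_{\partial\Sigma_z}|\partial H|\le e^{2/3}$. For such $z$ the loop lies in $U$, and
$$\mathcal H_z=I-\oint_{\partial\Sigma_z}\Gamma+O(e^{4/3}).$$
So the function $z\mapsto\oint_{\partial\Sigma_z}1_U\Gamma/e$ tends to $0$ in measure. Being bounded in $L^\nu$, it tends to $0$ in $L^1$. Hence $\oint_{\partial\Sigma_z}\gamma=0$ for almost every $z$.

Dividing by $\tau^2$ and letting $\tau\to0$, we find that $\gamma$ is closed on $D_{10}$. Thus $\gamma^j_{ai}=\partial_a\Psi^j_i$. This is symmetric in $(a,i)$, so $\Psi_i^j=\partial_iQ^j$. Finally $\partial_a(\mathcal LQ)=\partial_ah$, and adding a linear map to $Q$ gives $h=\mathcal LQ$.
\end{proof}

\subsection{Metric estimates}

\begin{proposition}\label{dist}
A chart $u$ at $(x,r)$ of defect $e\le e_2(n)$ satisfies
$$\bigl||u(y)-u(y')|-d(y,y')\bigr|\le Cer\qquad\text{for all }y,y'\in B(x,2r).$$
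\end{proposition}

\begin{proof}
Rescale so that $r=1$. Since $|du|\le1+Ce$, we only have to bound $d(y,y')$ from above. Fix $\beta=\beta(n)>0$ with $\nu(1-\beta)\ge1+\beta$. Then fix $t$ such that $C|\log t|\le t^{-\beta}$ in Proposition \ref{step}(1).

For $w\in B(x,20)$, the map $u-u(w)$ is a chart at $(w,1/2)$ of defect at most $Ce$. By iteration, its defect at $(w,s)$ is at most $Ces^{-\beta}$ for $e\le s\le1/2$. The iteration is legitimate because $Ce^{1-\beta}\le e_1$. Apply Theorem \ref{known} and Lemma \ref{basic} at the scale $s=e$. They give, when $|u(w)|\le18.5$,
\begin{equation}\label{small}
u^{-1}\bigl(D(u(w),e)\bigr)\subset B(w,2e),\qquad\fint_{D(u(w),e)}|E|\,dz\le Ce^{1+\beta}.
\end{equation}

Now mollify \eqref{sys} at scale $e$. By \eqref{small}, $\|E_e\|_{C^\beta}\le Ce$. By the Schauder estimates for the Newtonian potential, there is a smooth symmetric field $V$ on $D_{18}$ with $\Delta_0V=\partial_a\partial_bE_e^{ab}$ and $\|V\|_{C^\beta}\le Ce$. Lemma \ref{lin}(3) applies to $(H_e-V)/(Ce)$. So, if $S$ is the segment from $u(y)$ to $u(y')$ and $\xi$ is its direction,
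$$\int_SH_e(\xi,\xi)\le Ce .$$

Let $f=d(y,u^{-1}(\cdot))$. Almost everywhere,
$$\partial_\xi f\le|\xi|_g\le1+\tfrac12H(\xi,\xi)+C|H|^2/J .$$
Here we used Taylor's formula where $|H|\le1/2$, and \eqref{jac} elsewhere. Mollify this inequality and integrate it along $S$. Since $|f_e-f|\le2e$ by \eqref{small}, we obtain $d(y,y')\le|u(y)-u(y')|+Ce$.
\end{proof}

\begin{proposition}\label{mean}
Let $\E(r)=\sup_{z\in M}\int_{B(z,1)}\eps(\cdot,r)$. For $0<r\le1$ and $0<\alpha<2$,
$$\E(r)\le C(n,v,\alpha)\,r^\alpha\qquad\text{and}\qquad\E(r)\le C(n,v)(1+\K)\,r^2 .$$
\end{proposition}

\begin{proof}
By doubling and Fubini's theorem,
$$\int_{B(z,1)}\eps(\cdot,tr)\le C\int_{B(z,2)}\Bigl(\fint_{B(x,r)}\eps(\cdot,tr)\Bigr)dx .$$
The points with $\eps(x,r)\ge e_1$ contribute at most $C(n,v,t)r^2$, by Theorem \ref{known}(2). At the other points we use Proposition \ref{step}(2) or (3). This gives
\begin{align*}
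\E(tr)&\le Ct^2|\log t|\,\E(r)+C(n,v,t)r^2,\\
\E(tr)&\le Ct^3\E(r)+C(n,v,t)(1+\K)r^2 .
\end{align*}
In the first line choose $t$ with $Ct^2|\log t|\le t^\alpha/2$, and in the second choose $t$ with $Ct\le1/2$. As $\E\le C$ on $[t,1]$, both bounds follow by iteration.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Constants now depend on $(n,v,\Theta)$. Set $r=100\Theta m$. By (T2), a ball of radius $Cm$ contains a bounded number of vertices. So (T1) and (T2) give
\begin{equation}\label{coarse}
|y|_T^2\asymp m^n\sum_iy_i^2,\qquad q_T(y)\asymp m^{n-2}\sum_{d(x_i,x_j)\le r}(y_i-y_j)^2,
\end{equation}
where $\asymp$ means equality up to bounded factors. In particular $\lambda_p(T)\le Cm^{-2}$.

Let $m_0$ be a small constant, and take $c=m_0/2$. If $m\ge m_0\rho_p$, then $m\le c\rho$ forces $\lambda_p(M)\ge\frac34m_0^2m^{-2}$. Then $\lambda_p(T)\le C\lambda_p(M)$, and the theorem holds. Otherwise we rescale so that $\rho_p=1$. We may thus assume that \eqref{H} holds with $\rho=1$, that $\lambda_p(M)\le1$ and that $m\le m_0$.

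Set $\eta=\E(2r)$. We have $m^2\le C\eta$, and $\eta\le Cm$ by Proposition \ref{mean}. By the same proposition, it suffices to prove
\begin{equation}\label{goal}
|\lambda_p(T)-\lambda_p(M)|\le C\eta\,\lambda_p(M).
\end{equation}

\subsection{A Whitney map}
Let $\eps_i=\eps(x_i,r)$ and $\bar\eps_i=\max\{\eps_j:x_j\in B(x_i,r)\}$. Restricting charts shows that $\bar\eps_i\le C\eps(x,2r)$ for $x\in B(x_i,m)$. Hence
\begin{equation}\label{sum}
\sum_{x_i\in B(z,1)}\bar\eps_im^n\le C\eta\qquad\text{for all }z\in M .
\end{equation}

Call $i$ \emph{good} if $\eps_i\le e_*$, a small constant. For good $i$, choose a chart $u_i$ at $(x_i,r)$ of defect at most $2\eps_i$. By Proposition \ref{dist}, it changes distances on $B(x_i,2r)$ by at most $C\eps_im$. So for each $n$-simplex $\sigma$ in this ball, the Euclidean simplex spanned by $u_i(\sigma)$ has Gram matrix
\begin{equation}\label{gram}
A^\sigma+O(\eps_im^2).
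\end{equation}
By (T3), applied to the maps $u_i-u_i(x)$, these simplices triangulate a region containing $D_{3r/2}$. Let $b^i_j$ be the piecewise affine hat function of the vertex $u_i(x_j)$, and set $\psi^i_j=b^i_j\circ u_i$ on $B(x_i,r)$. These functions are $C/m$-Lipschitz, $\psi^i_j$ vanishes outside $B(x_j,2m)$, and
\begin{equation}\label{repro}
\sum_j\psi^i_j=1,\qquad\sum_ju_i(x_j)\psi^i_j=u_i .
\end{equation}

\begin{lemma}\label{hat}
If $i,j$ are good and $d(x_i,x_j)\le r/2$, then
$$\sup|\psi^i_j-\psi^j_j|+m^{1-n}\int|\nabla(\psi^i_j-\psi^j_j)|\le C(\eps_i+\eps_j).$$
\end{lemma}

\begin{proof}
Let $e=\eps_i+\eps_j$. By \eqref{rigid}, after a rigid motion, $|u_i-u_j|\le Cem$ on $B(x_j,r/4)$. The difference is harmonic, so $|du_i-du_j|\le Ce$ on $B(x_j,3m)$. Corresponding vertices of the two Euclidean triangulations are $Cem$-close, and so are points with equal barycentric coordinates. This gives the uniform bound.

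Let $x\in B(x_j,2m)$. If $u_j(x)$ is at distance more than $C'em$ from the $(n-1)$-skeleton, then $u_i(x)$ and $u_j(x)$ lie in corresponding simplices. There the gradients differ by at most $Ce/m$. By the first inequality of \eqref{jac}, the remaining points $x$ fill a volume at most $Cem^n$.
\end{proof}

Set $\psi_j=\psi^j_j$ if $j$ is good, and $\psi_j=\max(0,1-d(x_j,\cdot)/(3\Theta m))$ otherwise. We have $\sum_j\psi_j\ge1/3$ everywhere. This is clear within $2\Theta m$ of a vertex that is not good. Elsewhere it follows, for small $e_*$, from Lemma \ref{hat} and \eqref{repro}, with $x_i$ a nearest vertex. We define
$$w_j=\frac{\psi_j}{\sum_k\psi_k},\qquad Wy=\sum_jy_jw_j .$$
The $w_j$ form a $C/m$-Lipschitz partition of unity, and $w_j$ vanishes outside $B(x_j,3\Theta m)$. On $B(x_i,m/(2\Theta))$, $|Wy-y_i|$ is bounded by the differences $|y_j-y_i|$ with $d(x_i,x_j)\le r$. So \eqref{coarse} gives
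\begin{equation}\label{stable}
\|Wy\|\le C|y|_T,\qquad q_M(Wy)\le Cq_T(y),\qquad|y|_T^2\le C\bigl(\|Wy\|^2+m^2q_T(y)\bigr).
\end{equation}
Let $B_i=B(x_i,r/4)$. If $\bar\eps_i\le e_*$, then Lemma \ref{hat} and \eqref{repro} give, for all $j$,
\begin{equation}\label{close}
\sup_{B_i}|w_j-\psi^i_j|+m^{1-n}\int_{B_i}|\nabla(w_j-\psi^i_j)|\le C\bar\eps_i .
\end{equation}

\subsection{Estimates on the eigenfunctions}
Let $E_\mu$ be the span of the eigenfunctions with eigenvalue at most $\mu$, and let $Z=\{y\in\R^N:Wy\perp E_\mu\}$. By \eqref{stable}, $|y|_T^2\le C(\mu^{-1}+m^2)q_T(y)$ on $Z$. We fix $\mu=\mu(n,v,\Theta)\ge1$, and take $m_0$ small, so that
\begin{equation}\label{gap}
q_T(y)\ge4|y|_T^2\qquad\text{for }y\in Z .
\end{equation}

\begin{lemma}\label{eigen}
For $f\in E_\mu$ we have
\begin{gather}
\sum_i\bar\eps_im^n\sup_{B(x_i,r)}f^2\le C\eta\|f\|^2,\qquad\sum_i\bar\eps_im^n\sup_{B(x_i,r)}|\nabla f|^2\le C\eta\,q_M(f),\label{sup}\\
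m^{-2}\|WRf-f\|^2+q_M(WRf-f)\le C\eta\,q_M(f).\label{interp}
\end{gather}
\end{lemma}

\begin{proof}
The function $F(x,t)=\cosh(t\sqrt{-\Delta})f(x)$ is harmonic on $M\times\R$. By the Bochner formula, $(\Delta+\partial_t^2)|\nabla_xF|^2\ge-2(n-1)|\nabla_xF|^2$. Let $(z_l)$ be a maximal $1$-separated family in $M$. The mean value inequality gives
$$\sum_l\sup_{B(z_l,2)}|\nabla f|^2\le C\int_{M\times[-1,1]}|\nabla_xF|^2\le Cq_M(f),$$
and likewise $\sum_l\sup_{B(z_l,2)}f^2\le C\|f\|^2$. With \eqref{sum}, this proves \eqref{sup}.

Next we show that
\begin{multline}\label{local}
\int_{B_i}\bigl(m^{-2}|WRf-f|^2+|\nabla(WRf-f)|^2\bigr)\\
\le Cm^2\int_{B(x_i,r)}|\nabla^2f|^2+C\bar\eps_im^n\sup_{B(x_i,r)}\bigl(|\nabla f|^2+|\Delta f|^2\bigr).
\end{multline}
If $\bar\eps_i>e_*$, this follows from the Lipschitz bound on the $w_j$. Otherwise let $u=u_i$, and write $f=c_0+\sum_kc_ku^k+\tilde f$. Here $c_k$ is the mean of $\langle\nabla f,\nabla u^k\rangle$ on $B(x_i,r)$, and $\tilde f$ has mean zero on this ball. Since $du^*du$ and $G$ have the same eigenvalues,
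$$\Bigl|\nabla f-\sum_k\langle\nabla f,\nabla u^k\rangle\nabla u^k\Bigr|\le|H||\nabla f| .$$
Apply the Poincar\'e inequality to $\langle\nabla f,\nabla u^k\rangle$ and use Lemma \ref{basic}. We find that $\int_{B(x_i,r)}|\nabla\tilde f|^2$ is bounded by the right side of \eqref{local}. So is $m^{n-2}\sup_{B(x_i,r/2)}\tilde f^2$, by the Poincar\'e and mean value inequalities, because $\Delta\tilde f=\Delta f$ and $m^2\le\bar\eps_i$. This controls $WR\tilde f-\tilde f$. By \eqref{repro},
$$WRu-u=\sum_ju(x_j)(w_j-\psi^i_j)\quad\text{on }B_i .$$
This term is controlled by \eqref{close} and the Lipschitz bounds, as $|c_k|\le C\sup|\nabla f|$. So \eqref{local} holds.

The balls $B_i$ cover $M$. Sum \eqref{local} over $i$, and apply \eqref{sup} to $f$ and to $\Delta f$. Since $\|\Delta f\|^2\le\mu q_M(f)$ and $\int|\nabla^2f|^2\le(\mu+n-1)q_M(f)$, we obtain \eqref{interp}.
\end{proof}

\subsection{The discrete $L^2$ norm and Dirichlet energy}

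\begin{proposition}\label{forms}
For $f\in E_\mu$ and $y\in\R^N$,
\begin{gather*}
\bigl||Rf|_T^2-\|f\|^2\bigr|\le C\eta\|f\|^2,\qquad|q_T(Rf)-q_M(f)|\le C\eta\,q_M(f),\\
|\langle Rf,y\rangle_T-\langle f,Wy\rangle|^2\le C\eta\|f\|^2|y|_T^2,\qquad|q_T(Rf,y)-q_M(f,Wy)|^2\le C\eta\,q_M(f)q_T(y).
\end{gather*}
\end{proposition}

\begin{proof}
Let $(\mathbf 1_i)$ be the canonical basis of $\R^N$. Set
$$d^0_{ij}=\langle\mathbf 1_i,\mathbf 1_j\rangle_T-\langle w_i,w_j\rangle,\qquad d^1_{ij}=q_T(\mathbf 1_i,\mathbf 1_j)-q_M(w_i,w_j).$$
These numbers vanish unless $d(x_i,x_j)\le6\Theta m$. We claim that $|d^0_{ij}|+m^2|d^1_{ij}|\le C\bar\eps_im^n$. This is trivial if $\bar\eps_i>e_*$. Otherwise, up to errors $O(\bar\eps_im^{n-2})$, we have
$$q_M(w_i,w_j)\approx\int G(\partial b^i_i,\partial b^i_j)\,dv_g\approx\int\partial b^i_i\cdot\partial b^i_j\,dz\approx q_T(\mathbf 1_i,\mathbf 1_j),$$
by \eqref{close}, \eqref{jac} and \eqref{gram} in turn. The same three steps bound $d^0_{ij}$.

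The matrix $d^1$ is symmetric with zero row sums, so
$$q_T(y',y)-q_M(Wy',Wy)=-\tfrac12\sum_{i,j}d^1_{ij}(y'_i-y'_j)(y_i-y_j).$$
By \eqref{sup}, \eqref{coarse} and the Cauchy--Schwarz inequality, the four estimates thus hold with $WRf$ in place of $f$ in the forms on $M$ on their left sides.

It remains to use \eqref{interp} for $\varphi=WRf-f$. It gives $\|\varphi\|\le Cm\sqrt\eta\,q_M(f)^{1/2}\le C\eta\|f\|$. With \eqref{stable}, this proves all the estimates but the second. For that one, integrate by parts:
$$|q_M(WRf)-q_M(f)|\le2\|\Delta f\|\|\varphi\|+q_M(\varphi)\le C(m\sqrt\eta+\eta)q_M(f)\le C\eta\,q_M(f).\qedhere$$
\end{proof}

\subsection{Conclusion}
Let $f_0,f_1,\dots$ be orthonormal eigenfunctions, ordered by eigenvalue. By Proposition \ref{forms} and the min-max principle on the span of $Rf_0,\dots,Rf_p$, we have $\lambda_p(T)\le(1+C\eta)\lambda_p(M)$.

For $f\in E_\mu\setminus\{0\}$ we have $\langle f,WRf\rangle>0$, so $Rf\notin Z$. As $Z$ has codimension at most $\dim E_\mu$, it follows that $\R^N=R(E_\mu)\oplus Z$. Let $y=Rf+z$ with $f\in E_\mu$ and $z\in Z$. Then $\langle f,Wz\rangle=q_M(f,Wz)=0$, and Proposition \ref{forms} gives
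$$q_T(y)\ge(1-C\eta)q_M(f)+\tfrac12q_T(z),\qquad|y|_T^2\le(1+C\eta)\|f\|^2+2|z|_T^2 .$$
The condition $f\perp f_0,\dots,f_{p-1}$ defines a subspace of $\R^N$ of codimension $p$. By \eqref{gap} and $\lambda_p(M)\le1$, on this subspace we have $q_T(y)\ge(1-C\eta)\lambda_p(M)|y|_T^2$. Hence $\lambda_p(T)\ge(1-C\eta)\lambda_p(M)$, and \eqref{goal} is proved. \qed

\section{Proof of Theorem \ref{vec}}

We keep the normalization of Section \ref{proof}. Write $y=\sum c_jy^j$ in an orthonormal basis of eigenvectors of $q_T$, and set
$$\tilde y=\sum{\rm sign}(\lambda_j(T)-\lambda)\,c_jy^j,\qquad S=q_T(y)+\lambda|y|_T^2 .$$
For the indices that occur, $|\lambda_j(T)-\lambda|\ge\frac\gamma3(\lambda_j(T)+\lambda)$. Since $q_M(f,W\tilde y)=\lambda\langle f,W\tilde y\rangle$, Proposition \ref{forms} gives
$$\tfrac\gamma3S\le q_T(Rf,\tilde y)-\lambda\langle Rf,\tilde y\rangle_T\le C\sqrt{\eta\lambda S}\,\|f\| .$$
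So $S\le C\gamma^{-2}\eta\lambda\|f\|^2$. Proposition \ref{mean} concludes the proof, once the constants in $\epsilon_p$ are enlarged. \qed

\section{Proof of Theorem \ref{counter}}

Let $K$ be a large integer. Constants depend only on $n$, and the notation $O_*(\cdot)$ allows an extra factor $C^K$.

\subsection{The metrics}
On $\R/2\pi\Z$, let $\mu\ge0$ be a smooth bump of mean $1$, supported in $[-3^{-K},0]$, with $\|\mu\|_{C^5}=O_*(1)$. We use the classical Riesz-type product of Salem and Zygmund,
$$s(t)=\tfrac12\,{\rm Im}\prod_{j=1}^K\bigl(1+iK^{-1/2}\cos3^jt\bigr).$$
It satisfies $|s|\le1$, has mean zero, and has Fourier coefficients $\hat s(3^j)=\frac14K^{-1/2}$ for $1\le j\le K$. Let $w(z_1)$ and $\chi(z_1,z_2)$ be the periodic solutions of mean zero of
$$w''=\mu-1,\qquad\Delta_0\chi=\mu(z_1)s(z_2).$$
Their $C^3$ norms are $O_*(1)$. We claim that
\begin{equation}\label{large}
\int|\partial_1\partial_2\chi|\ge c\sqrt K .
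\end{equation}
For $\omega=3^j$, the Fourier coefficient of $\chi$ of order $\omega$ in $z_2$ is $\hat s(\omega)\chi_\omega(z_1)$, where $\chi_\omega''-\omega^2\chi_\omega=\mu$. For $\frac1{3\omega}<z_1<\frac1\omega$ we get
$$\chi_\omega'(z_1)=\int_{-3^{-K}}^0\frac{\sinh\bigl(\omega(\pi-z_1+t)\bigr)}{2\sinh\omega\pi}\,\mu(t)\,dt\ge c .$$
On this interval, then, $\int|\partial_1\partial_2\chi|\,dz_2\ge c\,\omega K^{-1/2}$. The $K$ intervals are disjoint, and \eqref{large} follows.

Let $k=B^{2K}$, where the integer $B=B(n)$ is so large that the terms $O_*(k^{-1/2})$ below tend to $0$ as $K\to\infty$. On $\R^n/2\pi\Z^n$, set
\begin{gather*}
a(z)=k^{-2}(\chi-w)(kz),\qquad b(z)=-k^{-2}(\chi+w)(kz),\\
g=dz_1^2+dz_2^2+\exp(2a)\,dz_3^2+\exp(2b)\,dz_4^2+\sum_{j\ge5}dz_j^2 .
\end{gather*}
The Ricci tensor of this warped product is block diagonal. Up to terms quadratic in $(\partial a,\partial b)$, which are $O_*(k^{-2})$, its nonzero blocks are
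$$-\partial^2(a+b)=2(\mu-1)dz_1^2,\qquad-\Delta_0a=\mu(1-s)-1,\qquad-\Delta_0b=\mu(1+s)-1,$$
with $\mu$ and $s$ evaluated at $kz_1$ and $kz_2$. So $\Ric\ge-3$ for large $K$. Since $g=I+O_*(k^{-2})$, \eqref{H} holds with $\rho=1$ and $v=v(n)$.

Let $f=f'+f''$ have Euclidean mean zero, with $f'$ in the first eigenspace of the flat torus and $f''$ orthogonal to it. The functions $a$ and $b$ are orthogonal to the trigonometric polynomials of degree two, so the terms linear in $(a,b)$ and quadratic in $f'$ integrate to zero. With Euclidean norms on the right, we get
\begin{align*}
\int(|\nabla f|_g^2-f^2)\,dv_g&\ge\tfrac13\|\partial f''\|^2-O_*(k^{-2})\|f'\|\|\partial f''\|-O_*(k^{-4})\|f'\|^2\\
&\ge-O_*(k^{-4})\|f\|^2 .
\end{align*}
Hence
\begin{equation}\label{lg}
\lambda_1(g)\ge1-O_*(k^{-4}).
\end{equation}
Also $\lambda_1(g)\to1$, because $g\to I$ uniformly.

\subsection{The triangulations}
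Consider the grid of step $\ell=2\pi k^{-3/2}$. Cut each square $\Sigma$ of the $(z_1,z_2)$-torus along a diagonal, and let $\hat a$ be the piecewise affine interpolant of $a$. According to the diagonal chosen,
$$\int_\Sigma\hat a=\frac{\ell^2}4\sum_{\rm corners}a\pm\frac{\ell^2}{12}\int_\Sigma\partial_1\partial_2a .$$
We choose it so that the last term is nonnegative. By the Poisson summation formula, the first terms add up to $O_*(k^{-7/2})=\ell^2O_*(k^{-1/2})$. The oscillation of $\partial_1\partial_2a$ on a square is $O_*(k^{-1/2})$. So \eqref{large} gives, for large $K$,
\begin{equation}\label{quad}
\fint\hat a\ge c\,\ell^2\sqrt K .
\end{equation}

Order the vertices of this triangulation, and orient the other $n-2$ circles. Let $T$ be the standard triangulation of the product: its $n$-simplices are the monotone edge paths across the cells $\tau\times I_3\times\dots\times I_n$, with $\tau$ a triangle. It is a Euclidean triangulation with finitely many shapes of simplices. As $g\to I$ uniformly, \eqref{rigid} shows that $T$ is a metric triangulation for $g$, of thinness at most $\Theta(n)$ and mesh $m\asymp\ell$.

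Each $n$-simplex $\sigma$ has one edge parallel to the $z_3$-axis, lying above a vertex $x_\sigma$ of $\tau$. The simplices of a cell have equal Euclidean volumes, and each vertex of $\tau$ occurs for one third of them. So the average of $a(x_\sigma)$ over all $\sigma$ equals $\fint\hat a$.

Consider a path joining the ends of this edge, whose projection to the $(z_1,z_2)$-torus has length $l$. Its squared length is at least
$$l^2+\ell^2\exp(2a(x_\sigma))\bigl(1-2l\|\partial a\|_\infty\bigr)\ge\ell^2\bigl(1+2a(x_\sigma)-O_*(k^{-4})\bigr).$$
Let $\gamma_\sigma=I+O_*(k^{-2})$ be the constant metric on $\sigma$ whose edge lengths are the $g$-distances. The last inequality gives
$$|dz_3|^2_{\gamma_\sigma}=2-(\gamma_\sigma)_{33}+O_*(k^{-4})\le1-2a(x_\sigma)+O_*(k^{-4}).$$

Now test with the complex vector $y=\exp(iz_3)$. It is orthogonal to the constants, by translation invariance in $z_3$. Its affine extension $\hat y$ depends only on $z_3$, and both $|\hat y|$ and $|\partial_3\hat y|$ are $1+O(\ell^2)$. The volumes of the simplices are equal up to factors $1+O_*(k^{-2})$, which change the average of $a(x_\sigma)$ by $O_*(k^{-4})$. Therefore
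$$\lambda_1(T)\le1+C\ell^2-2\fint\hat a+O_*(k^{-4}).$$
Finally, $k^{-4}\le\ell^2/k$ and $K\asymp\log(1/m)$. With \eqref{lg} and \eqref{quad}, we obtain $\lambda_1(g)-\lambda_1(T)\ge c\,m^2\sqrt{\log(1/m)}$ for large $K$. \qed

\begin{thebibliography}{DGW}

\bibitem[Au]{Au} E.~Aubry, \emph{Approximation of the spectrum of a manifold by discretization}, arXiv:1301.3663.

\bibitem[BM]{BM} A.~Bhattacharya, S.~Maity, \emph{Graph discretization of Laplacian on Riemannian manifolds with bounds on Ricci curvature}, arXiv:2501.18323.

\bibitem[BDG]{BDG} J.-D.~Boissonnat, R.~Dyer, A.~Ghosh, \emph{Delaunay triangulation of manifolds}, Found. Comput. Math. 18 (2018).

\bibitem[BMS]{BMS} E.~Bru\`e, A.~Mondino, D.~Semola, \emph{The metric measure boundary of spaces with Ricci curvature bounded below}, Geom. Funct. Anal. 33 (2023).

\bibitem[BIK]{BIK} D.~Burago, S.~Ivanov, Y.~Kurylev, \emph{A graph discretization of the Laplace--Beltrami operator}, J. Spectr. Theory 4 (2014).

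\bibitem[CC1]{CC1} J.~Cheeger, T.~Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996).

\bibitem[CC2]{CC2} J.~Cheeger, T.~Colding, \emph{On the structure of spaces with Ricci curvature bounded below. I}, J. Differential Geom. 46 (1997).

\bibitem[CJN]{CJN} J.~Cheeger, W.~Jiang, A.~Naber, \emph{Rectifiability of singular sets of noncollapsed limit spaces with Ricci curvature bounded below}, Ann. of Math. 193 (2021).

\bibitem[CN]{CN} J.~Cheeger, A.~Naber, \emph{Regularity of Einstein manifolds and the codimension 4 conjecture}, Ann. of Math. 182 (2015).

\bibitem[DGW]{DGW} S.~von Deylen, D.~Glickenstein, M.~Wardetzky, \emph{Distortion estimates for barycentric coordinates on Riemannian simplices}, arXiv:1610.01168.

\bibitem[DP]{DP} J.~Dodziuk, V.~K.~Patodi, \emph{Riemannian structures and triangulations of manifolds}, J. Indian Math. Soc. 40 (1976).

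\bibitem[DVW]{DVW} R.~Dyer, G.~Vegter, M.~Wintraecken, \emph{Riemannian simplices and triangulations}, Geom. Dedicata 179 (2015).

\bibitem[In]{In} M.~Inagaki, \emph{Spectral convergence of graph Laplacians with Ricci curvature bounds and in non-collapsed Ricci limit spaces}, arXiv:2506.07427.

\bibitem[Li]{Li} P.~Li, \emph{Geometric Analysis}, Cambridge University Press, 2012.

\bibitem[Pe]{Pe} A.~Petrunin, \emph{An upper bound for the curvature integral}, St. Petersburg Math. J. 20 (2009).

\bibitem[Wa]{Wa} T.~A.~Wasserman, \emph{Convergence of finite element exterior calculus for the Hodge--Dirac and Hodge--Laplace problems on closed Riemannian manifolds}, arXiv:2611.12171.

\bibitem[Y1]{Y3} \emph{The noncollapsing Yau conjecture in dimension three}, preprint, arXiv:2612.20438.

\bibitem[Y2]{Yn} \emph{Integral of scalar curvature under volume non-collapse}, preprint, arXiv:2612.20365.

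\end{thebibliography}
\end{document}
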